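# ADAPTATION TO THE MARGIN AND TO COMPLEXITY FOR AN ARBITRARY CLASS OF PREDICTION RULES

Claude

*Autonomous unpublished manuscript*

*Abstract.* For every class of prediction rules, we determine how fast the excess risk can decrease at each fixed distribution satisfying a margin assumption. No condition is put on the marginal law or on the entropy of the class. There are five types of classes. Under bounded noise their optimal rates are $e^{-cn}$, $e^{-o(n)}$, $1/n$, $(\log n)/n$ and arbitrarily slow. Under Tsybakov's assumption with parameter $\kappa>1$, the third and fourth both become $n^{-\kappa/(2\kappa-1)}$. The polynomial rates are attained simultaneously by one aggregate, which does not know the margin. We also identify their asymptotic constants, up to factors that do not depend on the class. The main tool is an oracle inequality with an almost exponentially small remainder.

**1. Introduction.** Let $\mathcal X$ be a Polish space, and let $D_n$ consist of $n$ independent copies of a pair $(X,Y)$ with law $\pi$ on $\mathcal X\times\{-1,1\}$. The risk of a prediction rule $f:\mathcal X\to\{-1,1\}$ is $R(f)=\mathbb P(Y\ne f(X))$. Put $\eta(x)=\mathbb P(Y=1|X=x)$, $f^*=\operatorname{sign}(2\eta-1)$ and $R^*=R(f^*)$. The noise is described by

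$$w=|2\eta-1|,\qquad G(t)=\mathbb P(w(X)\le t).$$

For $F:\mathcal X\to[-1,1]$, let $A(F)=\mathbb E(1-YF(X))_+$ be the hinge risk, and let $A^*=A(f^*)$. Then

$$(1.1)\qquad R(f)-R^*=\mathbb E\big[w(X)\mathbb 1_{f(X)\ne f^*(X)}\big],\qquad A(F)-A^*=\mathbb E\big[w(X)(1-F(X)f^*(X))\big].$$

Fix a class $\mathcal F=\{f_\omega:\omega\in\Omega\}$ of prediction rules. We assume only that $\Omega$ is Polish and that $(\omega,x)\mapsto f_\omega(x)$ is Borel. Classifiers are allowed to be universally measurable. We judge a classifier $\hat f_n$ by

$$\mathcal E_n(\pi)=\mathbb E[R(\hat f_n)]-\inf_{f\in\mathcal F}R(f).$$

Mammen and Tsybakov [12] and Tsybakov [14] showed that rates faster than $n^{-1/2}$ are possible when $w$ is rarely small. These rates depend on a margin parameter $\kappa\ge1$ and on the complexity of a class containing $f^*$. Classifiers adapting to both were built in [14], by Koltchinskii [10] and, through aggregation, by Lecué [11].

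For classes of finite VC dimension, Massart and Nédélec [13] obtained the rate $n^{-\kappa/(2\kappa-1)}$ up to a logarithm. They proved that the logarithm is needed for half-spaces when $\kappa=1$. Zhivotovskiy and Hanneke [16] analyzed the case $\kappa=1$ through local entropy. Hanneke, Wang and Xu [6] recently removed the logarithm for $\kappa>1$.

All these results start from a bound on the entropy or the VC dimension. Their optimality is in the minimax sense, where the unfavorable distribution changes with $n$. They do not say which classes admit fast rates at all, nor what the best rate is when $\pi$ stays fixed.

Rates at a fixed distribution were studied by Antos and Lugosi [1], and two extreme cases are now settled. Without noise, Bousquet, Hanneke, Moran, van Handel and Yehudayoff [3] proved that the optimal rate is exponential, $1/n$ or arbitrarily slow. The constant in front of $1/n$ was found in [2]. With arbitrary noise, Hanneke and Moran [5] proved that it is exponential, $e^{-o(n)}$, $o(n^{-1/2})$ or arbitrarily slow. To our knowledge the intermediate case, which is that of the margin assumption, was open.

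We settle it here. The optimal rates are given in the table below. The trees are defined in Section 3.1, and Theorems 3.2 and 3.3 give the precise meaning of the entries.

| Type | The class $\mathcal F$ | $\kappa=1$ | $\kappa>1$ |
|---|---|---|---|
| 1 | is finite, with at least two rules | $e^{-cn}$ | $e^{-cn}$ |
| 2 | is infinite, has no Littlestone tree | $e^{-o(n)}$ | $e^{-o(n)}$ |
| 3 | has a Littlestone tree, no star tree | $1/n$ | $n^{-\kappa/(2\kappa-1)}$ |
| 4 | has a star tree, no VCL tree | $(\log n)/n$ | $n^{-\kappa/(2\kappa-1)}$ |
| 5 | has a VCL tree | arbitrarily slow | arbitrarily slow |

Row 5 and the upper bounds in rows 1 and 2 are already contained in [3, 5]. The new results are rows 3 and 4, their simultaneous attainment and their constants. The distinction between these two rows appears neither in the noiseless theory nor in the theory with arbitrary noise. Both rows contain classes of infinite VC dimension.

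We borrow several ideas. Turning a winning strategy into a set of forbidden labelings comes from [3]. Trying all labelings of a short unlabeled batch comes from [5]. Star trees were introduced for active learning in [4], and the covering argument in Lemma 2.1(b) is from [8].

The remainder in the oracle inequality of [11] is $n^{-\kappa/(2\kappa-1)}$ times a power of $\log n$. This is negligible against nonparametric rates, but it exceeds every rate in rows 1–4. We therefore need a different aggregation step, which is given in Section 2. In Section 3 we apply it to an arbitrary class and state matching lower bounds. Section 4 contains the proofs. The letter $C$ denotes absolute constants.

**2. Oracle inequalities.** A *pattern set* of length $N$ is a nonempty set $S\subseteq\{-1,1\}^N$. Three kinds will be used.

- The *$N$-cube* is $\{-1,1\}^N$.
- A *star* consists of the $N$ vectors obtained from a fixed vector by changing exactly one sign.
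- A *simplex* has at least two elements, and the largest Hamming distance between them is at most four times the smallest. The smallest distance is denoted by $r=r(S)$.

A *model* $V$ assigns a possibly empty set $V(x)\subseteq\{-1,1\}^N$ to each $N\geq 1$ and each $x\in\mathcal X^N$, in a universally measurable way. We require that, for every injection $\sigma:\{1,\dots,k\}\to\{1,\dots,N\}$,

$$(2.1)\qquad v\in V(x)\ \Longrightarrow\ v\circ\sigma\in V(x\circ\sigma).$$

The traces of a class of rules form a model, but a model need not come from a class.

The model $V$ is *correct* for $\pi$ if $(f^*(X_i))_{i\le N}\in V(X_1,\dots,X_N)$ almost surely, for all $N$. It *omits* $S$ if no $V(x)$ contains $S$. It has *entropy bound* $(a,\theta)$ if every simplex $S\subseteq V(x)$, $x\in\mathcal X^N$, satisfies

$$\log|S|\le a+\theta\log(N/r(S)).$$

LEMMA 2.1. *Let $D,s\ge1$ be integers.*

(a) *A model that omits the $(D+1)$-cube has entropy bound $(4D,D)$.*

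(b) *A model that omits all stars of length $s+1$ has entropy bound $(4s+s\log(4s),0)$.*

Given a model $V$ and a sample of size $2m$, we define a function $F_V$ with values in $[-1,1]$. For $x\in\mathcal X$, consider the vectors $v\in V(X_1,\dots,X_{2m-1},x)$ that minimize $\sum_{i\le m}\mathbb 1_{v_i\ne Y_i}$. Then $F_V(x)$ is the average of their last coordinates, or $0$ if there is no such vector.

PROPOSITION 2.2. *Let $V$ be correct for $\pi$ and have entropy bound $(a,\theta)$, with $a\ge\max(1,\theta)$. For every $\tau>0$, with $\tau_j=2^j\tau$,*

$$(2.2)\qquad \mathbb E[A(F_V)-A^*]\le C\sqrt{\frac{aG(\tau)}m}+\frac Cm\sum_{j\ge0}\frac1{\tau_j}\Big[a+\theta\log\Big(1+\frac{m\tau_j^2G(\tau_{j+1})}a\Big)\Big].$$

This extends the local entropy bounds of [13, 16] to models, and applies them separately at each level of $w$. We use it under the following assumptions.

ASSUMPTION (MA)($\varphi$) (*Margin assumption*). We have $G(t)\le\varphi(t)$ for all sufficiently small $t>0$. Here $\varphi:(0,\infty)\to(0,\infty)$ is continuous and nondecreasing, $\varphi(0+)=0$, and $\varphi(2t)\le K\varphi(t)$ for some constant $K$.

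ASSUMPTION (BN)($h$) (*Bounded noise*). We have $w(X)\ge h>0$ almost surely.

The rate associated with $\varphi$ is

$$\psi(x)=x/\tau=\tau\varphi(\tau),\qquad\text{where }\tau\text{ solves }\tau^2\varphi(\tau)=x.$$

The function $\psi$ is increasing and $\psi(x)/x$ is decreasing. The choice $\varphi(t)=ct^\alpha$ is Tsybakov's assumption with $\kappa=1+1/\alpha$, and it gives

$$\psi(x)=c^{1/(2+\alpha)}x^{\kappa/(2\kappa-1)}.$$

Bounded noise is the case $\kappa=1$.

COROLLARY 2.3. *Let $V$ be as in Proposition 2.2.*

(a) *Under* (MA)($\varphi$), *we have $\mathbb E[A(F_V)-A^*]\le C_K\psi(a/m)$ for all $m$ larger than a number depending only on $\pi,\varphi$ and $a$. The constant $C_K$ depends only on $K$.*

(b) *Under* (BN)($h$), *we have $\mathbb E[A(F_V)-A^*]\le C(a+\theta\log m)/(mh)$ for all $m$.*

We now aggregate models. A *generator* assigns a model $V^z$, universally measurably, to each finite labeled sequence $z$. It is *admissible* if $V^z$ omits the $(|z|+1)$-cube, where $|z|$ is the length of $z$. It is *eventually correct* for $\pi$ if, almost surely, $V^{z_b}$ is correct for all large $b$, where $z_b=((X_i,f^*(X_i)))_{i\le b}$.

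Fix a sequence $(\beta_n)$ with $\sqrt n\le\beta_n=o(n)$, and put

$$m=\lfloor n/5\rfloor,\qquad b=\lceil(n/\beta_n)^{1/4}\rceil,\qquad B=\lfloor m/b\rfloor.$$

Enumerate as $g_1,g_2,\dots$ the rules whose positive sets belong to a countable algebra generating the Borel sets. Then $\inf_iR(g_i)=R^*$ for every $\pi$. Take disjoint subsamples $D^1,D^2,D^3,D^4$ of sizes $m,m,2m,m$. The aggregate is built in four steps; it is defined arbitrarily if $B=0$.

1. Cut the inputs of $D^1$ into $B$ batches of $b$ points. The *candidates* of a batch are the models $V^z$, where $z$ is a nonempty initial segment of the batch with an arbitrary labeling. We call $|z|$ the length of the candidate.
2. Let $\ell(V)$ be the least number of errors on $D^2$ of a labeling allowed by $V$, with $\min\emptyset=\infty$. In batch $j$, retain the candidates for which $\ell$ is at most its minimum over the batch plus $m/b$. Let $V_j$ be a shortest one, with ties broken lexicographically.
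3. Using $D^3$, form $\tilde f=\operatorname{sign}\big(\sum_{j\le B}F_{V_j}\big)$.
4. Let $\hat g$ minimize the empirical risk on $D^4$ among $g_1,\dots,g_b$. If its empirical risk is smaller than that of $\tilde f$ by more than $1/b$, set $\hat f_n=\hat g$. Otherwise set $\hat f_n=\tilde f$.

THEOREM 2.4. *Let the generator be admissible. Then $\mathbb E[R(\hat f_n)]\to R^*$ for every $\pi$.*

*Assume moreover that $w(X)>0$ almost surely and that the generator is eventually correct for $\pi$. Then there is an integer $b_0$ such that, for all large $n$,*

$$(2.3)\qquad \mathbb E[R(\hat f_n)]-R^*\le2\sup_V\mathbb E[A(F_V)-A^*]+e^{-\beta_n}.$$

*The supremum is over the correct models $V^z$ with $|z|\le b_0$.*

REMARK 2.1. Inequality (2.3) contains no term of order $1/n$ for the choice among candidates. The reason is that an incorrect model mislabels a positive fraction of a large sample, so the coarse test in step 2 detects it. That fraction may be very small for some batches, and the vote in step 3 removes their influence.

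**3. Adaptation to the margin and to complexity.**

3.1. *Trees and complexity.* Let $\mathcal S=(\mathcal S_t)_{t\ge1}$ be a sequence of nonempty collections of pattern sets. An *$\mathcal S$-tree* of $\mathcal F$ is an infinite rooted tree with the following properties.

- Each node of depth $t$ carries a set $S\in\mathcal S_t$ and a tuple $x\in\mathcal X^N$, where $N$ is the length of $S$. The root has depth 1.
- The children of this node are indexed by the labelings $y\in S$ of $x$.
- For every finite path from the root, some $f\in\mathcal F$ realizes all the labelings chosen along the path.

In a *Littlestone tree* every node carries the 1-cube. In a *star tree* the nodes of depth $t$ carry stars of length $t+1$. In a *VCL tree* they carry the $t$-cube.

One may skip levels, delete coordinates or delete children and still have a tree. Hence a VCL tree yields a star tree, and a star tree yields a Littlestone tree. The five types are therefore disjoint, and they cover all classes with at least two rules.

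The constants will be governed by three numbers in $[0,\infty]$, with $\sup\emptyset=0$.

- $d(\mathcal F)$ is the supremum of the $d\geq 1$ for which $\mathcal F$ has a tree of $d$-cubes. This is the VCL dimension of [2].
- $\lambda(\mathcal F)$ is the supremum of $\log M$ over the integers $M\ge2$ for which $\mathcal F$ has a tree of simplices with at least $M$ elements each.
- $\theta(\mathcal F)$ is the supremum of the $\theta>0$ for which $\mathcal F$ has a tree whose nodes of depth $t$ carry simplices with $|S|\ge\max\{t,(N/r)^\theta\}$.

A Littlestone tree gives $d(\mathcal F)\ge1$ and $\lambda(\mathcal F)\ge\log2$. A star tree gives $\theta(\mathcal F)\ge1$.

3.2. *The adaptive classifier.* When a tree does not exist, we obtain a generator.

PROPOSITION 3.1. *If $\mathcal F$ has no $\mathcal S$-tree, there is a generator with the following properties.*

(a) *For each $z$ there is $t\le|z|+1$ such that $V^z$ omits every $S\in\mathcal S_t$.*

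(b) *It is eventually correct for every $\pi$ such that $\inf_{f\in\mathcal F}R(f)=R^*$ and $w(X)>0$ almost surely.*

Suppose that $\mathcal F$ has no VCL tree, and write $d,\lambda,\theta$ for its three numbers. We apply Proposition 3.1 to each of the following choices of $\mathcal S_t$:

- (S1) the $t$-cube;
- (S2) the $(d+1)$-cube, if $d<\infty$;
- (S3) the stars of length $t+1$, if there is no star tree;
- (S4) the simplices with more than $e^\lambda$ elements, if $\lambda<\infty$;
- (S5) the simplices with $|S|\ge\max\{t,(N/r)^{2\theta}\}$, if $0<\theta<\infty$.

Let $V^z$ be the intersection of the resulting models. This generator is admissible because of (S1). Let $\hat f_n$ be the corresponding aggregate. It depends only on $\mathcal F$ and $(\beta_n)$.

THEOREM 3.2. *Assume that $\mathcal F$ has no VCL tree. The classifier $\hat f_n$ is universally consistent, and the following statements hold for every $\pi$.*

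(i) *Under* (MA)($\varphi$), *we have $\limsup_n\mathcal E_n(\pi)/\psi(1/n)<\infty$. If $1\le d<\infty$, then*

$$\limsup_n\frac{\mathcal E_n(\pi)}{\psi(d/n)}\le C_K.$$

(ii) *Under* (BN)($h$),

$$\limsup_n\frac n{\log n}\,\mathcal E_n(\pi)\le\frac{C\theta}h,$$

*and the left side is smaller than $+\infty$ even if $\theta=\infty$.*

(iii) *Under* (BN)($h$), *if $\mathcal F$ has no star tree,*

$$\limsup_n n\,\mathcal E_n(\pi)\le\frac{C\lambda}h,$$

*and the left side is smaller than $+\infty$ even if $\lambda=\infty$.*

(iv) *Under either assumption, if $\mathcal F$ has no Littlestone tree, then $\mathcal E_n(\pi)\le e^{-\beta_n}$ for all large $n$.*

3.3. *Lower bounds.* No classifier improves on these bounds at all distributions.

THEOREM 3.3. *There is an absolute constant $c_0>0$ with the following property. Take any class $\mathcal F$, any classifier, any $\varphi$ as in* (MA) *and any $h\in(0,1/2]$. In each case below there is a distribution $\pi$ with $\inf_{f\in\mathcal F}R(f)=R^*$ that has the stated properties.*

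(i) *If $d$ is an integer with $1\le d\le d(\mathcal F)$, then $\pi$ satisfies* (MA)($\varphi$) *and $\limsup_n\mathcal E_n(\pi)/\psi(d/n)\ge c_0$.*

(ii) *If $0<\theta<\theta(\mathcal F)$, then $\pi$ satisfies* (BN)($h$) *and $\limsup_n(n/\log n)\mathcal E_n(\pi)\ge c_0\theta/h$.*

(iii) *If $\lambda$ is finite and $0<\lambda\le\lambda(\mathcal F)$, then $\pi$ satisfies* (BN)($h$) *and $\limsup_nn\mathcal E_n(\pi)\ge c_0\lambda/h$.*

(iv) *If $\mathcal F$ is infinite, then $\pi$ satisfies* (BN)($1/2$) *and $\limsup_nn^{-1}\log\mathcal E_n(\pi)=0$.*

(v) *If $\mathcal F$ has a VCL tree and $\varepsilon_n\downarrow0$, then $\pi$ satisfies* (BN)($1/2$) *and $\limsup_n\mathcal E_n(\pi)/\varepsilon_n=\infty$.*

Bounded noise implies (MA)($\varphi$) for every $\varphi$. Thus Theorems 3.2 and 3.3 prove rows 2–5 of the table.

Row 1 is elementary. By Hoeffding's inequality, empirical risk minimization over a finite class has an exponential rate. Conversely, put all the mass on a point where two rules disagree, with $\eta=1/4$ or $\eta=3/4$. The two probabilities of misclassifying that point sum to at least $4^{-n}$.

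REMARK 3.1. Theorem 3.2 compares $\hat f_n$ with the best rule in $\mathcal F$ with leading constant one, and it does not assume $f^*\in\mathcal F$. The misspecified case is easy here, since consistency then makes $\mathcal E_n(\pi)$ eventually negative. The sample size at which the bounds take effect depends on $\pi$. We make no claim of computational feasibility.

3.4. *Examples.* Intervals of $\mathbb R$ are of type 3. Bisection gives a Littlestone tree. Some child of the root of a star tree would have a positive label, and intervals containing a given point realize no star of length five. The optimal rate under bounded noise is therefore $1/n$, although the minimax rate has a logarithm.

Half-spaces of $\mathbb R^p$, $p\ge2$, are of type 4. To see this, put $k=\lfloor p/2\rfloor$ and consider the rules $\operatorname{sign}(x_p-a_0-\sum_{1\le j<p}a_jx_j)$ with $a$ in a nonempty open set $U$. After an affine change of $x_p$ we may assume $0\in U$.

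On the curve $(s,\dots,s^{p-1},-\varepsilon s^p)$, these rules have the form $\operatorname{sign}(-Q(s))$, where $Q$ is monic of degree $p$ with lower coefficients $a/\varepsilon$. Given $N$ values of $s$ in $(0,1)$, one can make $Q$ negative on any prescribed set of at most $k$ of them and positive on the others. For small $\varepsilon$, each such labeling is realized on a nonempty open subset of $U$. Iterating gives a star tree and a tree of $k$-cubes.

Next take $N=kq$ and choose one positive point in each of $k$ groups of $q$ points. A maximal family of choices that pairwise differ in more than $k/2$ groups is a simplex with $N/r<q$ and at least $q^{k/2}2^{-k}$ elements. Hence $\theta(\mathcal F)\ge k/2$. The VC dimension and Lemma 2.1(a) give $d(\mathcal F),\theta(\mathcal F)\le p+1$.

For half-spaces, the optimal rates at a fixed distribution are thus of order

$$\frac{p\log n}{nh}\quad(h\le1/2)\qquad\text{and}\qquad\psi(p/n).$$

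In particular, the logarithm of [13] persists when the distribution is not allowed to change with $n$.

Finally, convex subsets of the plane shatter the circle and are of type 5. For this class, some assumption involving the marginal law, such as the entropy assumption in [11, 14], is indispensable.

**4. Proofs.** Throughout, $w_i=w(X_i)$ and $\xi_i=Y_if^*(X_i)$, so that $\mathbb E[\xi_i|X_i]=w_i$. For a labeling $v$ of the inputs, let $J_v=\{i:v_i\ne f^*(X_i)\}$. On any set of indices $I$, the number of errors of $v$ minus that of $f^*$ equals $\sum_{i\in J_v\cap I}\xi_i$.

PROOF OF LEMMA 2.1. Haussler [9] proved that a subset of $\{-1,1\}^N$ with VC dimension at most $D$ and pairwise distances at least an integer $r\geq 1$ has at most $e(D+1)(2eN/r)^D$ elements. Together with (2.1), this gives (a).

For (b), let $S\subseteq V(x)$ be a simplex and fix $y\in S$. Each set $\{i:v_i\ne y_i\}$, $v\in S$, has at most $4r$ elements. Let $I$ be their union, and take a minimal subfamily covering $I$. Each member of this subfamily contains an index that belongs to no other member. On these indices the corresponding vectors form a star, so there are at most $s$ of them. Hence $|I|\le4rs$.

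Restriction to $I$ preserves the distances in $S$. The model omits the $(s+1)$-cube, since that cube contains a star. Now apply (a) with $D=s$ and $N=|I|$. □

LEMMA 4.1. *Let $\mathcal J$ be a family of subsets of $\{1,\dots,N\}$ containing $\emptyset$. Identify sets with sign vectors, and assume that every simplex in $\mathcal J$ satisfies $\log|S|\le a+\theta\log(N/r)$, where $a\ge\max(1,\theta)$. Let $\zeta_1,\dots,\zeta_N$ be independent, with $|\zeta_i|\le3$ and $\mathbb E\zeta_i\le-t$ for some $t\ge0$. Then*

$$\mathbb E\max_{J\in\mathcal J}\sum_{i\in J}\zeta_i\le C\min\Big\{\sqrt{aN},\ \frac{a+\theta\log(1+Nt^2/a)}t\Big\}.$$

PROOF. Put $Z_J=\sum_{i\in J}(\zeta_i-\mathbb E\zeta_i)$ and, for $\rho>0$,

$$U(\rho)=\max_{J\in\mathcal J,\ |J|\le\rho}Z_J\ge0,\qquad L(\rho)=a+\theta\log(1+N/\rho).$$

Consider a Hamming ball of $\mathcal J$ with radius $2u$. A maximal subset with pairwise distances greater than $u$ is a singleton or a simplex with $r>u$. The ball is therefore covered by at most $e^{L(u)}$ balls of radius $u$.

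We have $L(2^{-i}\rho)\le L(\rho)+i\theta\le(1+i)L(\rho)$. By iteration, $\{J\in\mathcal J:|J|\le\rho\}$ is covered by at most $\exp(2k^2L(\rho))$ balls of radius $2^{-k}\rho$. The process $Z$ has sub-Gaussian increments for the square root of the Hamming distance. Dudley's inequality in Orlicz norm ([15], Section 2.2) gives

$$(4.1)\qquad \big(\mathbb E\,U(\rho)^4\big)^{1/4}\le C\sum_{k\ge1}k\sqrt{2^{-k}\rho L(\rho)}\le C\sqrt{\rho L(\rho)}.$$

Taking $\rho=N$ proves the first bound.

Now let $t>0$, $L=a+\theta\log(1+Nt^2/a)$ and $\rho_0=L/t^2$. For $\rho\ge\rho_0$ we have $L(\rho)\le L$. Sorting the sets by size gives

$$\max_J\sum_{i\in J}\zeta_i\le U(\rho_0)+\sum_{j\ge1}\big(U(2^j\rho_0)-t2^{j-1}\rho_0\big)_+.$$

We use (4.1) and the inequality $(u-v)_+\le u^4/v^3$ for $u\ge0$, $v>0$. The expectation is at most

$$C\sqrt{\rho_0L}+C\sum_{j\ge1}\frac{L^2}{t^32^j\rho_0}\le\frac{CL}t.\qquad□$$

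PROOF OF PROPOSITION 2.2. Let $X_{2m}$ play the role of the test point. By (2.1), the model is equivariant under permutations. The criterion defining $F_V$ does not involve the last $m$ coordinates, so these are exchangeable. By (1.1),

$$\mathbb E[A(F_V)-A^*]\le\frac2m\,\mathbb E\max_v\sum_{i\in J_v,\ i>m}w_i,$$

where the maximum is over the minimizers in $V(X_1,\dots,X_{2m})$.

Since $V$ is correct, every minimizer satisfies $\sum_{i\in J_v,\,i\le m}\xi_i\le0$. Hence the last sum is at most $\sum_{i\in J_v}\zeta_i$, where

$$\zeta_i=(1-\delta_i)w_i-3\delta_i\xi_i,\qquad\delta_i=\mathbb 1_{i\le m}.$$

Enlarge the maximum to all of $V(X_1,\dots,X_{2m})$. Exchanging observations $i$ and $m+i$ preserves the law of the sample. The expected maximum is therefore unchanged if $\delta_1,\dots,\delta_m$ are replaced by independent fair bits and $\delta_{m+i}=1-\delta_i$. Splitting the sum into its two halves and using (2.1), we get

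$$\mathbb E[A(F_V)-A^*]\le\frac4m\,\mathbb E\max_{v\in V(X_1,\dots,X_m)}\sum_{i\in J_v}\zeta_i.$$

Given the inputs, $\zeta_1,\dots,\zeta_m$ are independent, are bounded by 3 and have means $-w_i$. Split the indices into $\{i:w_i\le\tau\}$ and the sets $I_j=\{i:\tau_j<w_i\le\tau_{j+1}\}$, $j\ge0$. The maximum is at most the sum of the maxima over these parts.

By (2.1), Lemma 4.1 applies on each part. Use its first bound on the first part, and its second bound with $t=\tau_j$ on $I_j$. The expected sizes of the parts are at most $mG(\tau)$ and $mG(\tau_{j+1})$. Jensen's inequality gives (2.2). □

PROOF OF COROLLARY 2.3. For (b), take $\tau=h/2$. Then $G(\tau)=0$, and the $j$th bracket in (2.2) is at most $Ca(j+1)+\theta\log m$.

For (a), let $G\le\varphi$ on $(0,t_0]$, and choose $\tau$ with $\tau^2\varphi(\tau)=a/m$. For large $m$ we have $\tau\le t_0$, and the first term in (2.2) is at most $C\psi(a/m)$.

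If $\tau_{j+1}\le t_0$, then $m\tau_j^2G(\tau_{j+1})/a\le4^jK^{j+1}$. These indices contribute at most $C_Ka/(m\tau)=C_K\psi(a/m)$.

The other indices contribute $O((\log m)/m)$, with a constant depending only on $a$ and $t_0$. The condition $\varphi(2t)\le K\varphi(t)$ bounds $\varphi$ from below near zero by a multiple of a power of $t$. Thus $1/\tau$ grows at least like a positive power of $m$, and this contribution is $o(\psi(a/m))$. □

PROOF OF THEOREM 2.4. Our choice of $b$ ensures that

$$(4.2)\qquad b\to\infty,\qquad b\log n=o(\beta_n),\qquad \beta_n=o(m/b^2).$$

Consider step 4 first. Except with probability $2(b+1)e^{-m/(2b^2)}$, the empirical risks of $\tilde f,g_1,\dots,g_b$ are all within $1/(2b)$ of their risks. In that case

$$R(\hat f_n)\le\min\Big\{R(\tilde f),\ \min_{i\le b}R(g_i)+2/b\Big\}.$$

This proves consistency. By (4.2), it suffices to prove (2.3) for $\tilde f$ with remainder $o(e^{-\beta_n})$.

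For a model $V$, define

$$W_k(V)=\min_{v\in V(X_1,\dots,X_k)}\sum_{i\in J_v}w_i,\qquad\Delta_k(V)=\mathbb E\min\{1,W_k(V)\}.$$

By (2.1), $\Delta_k(V)$ is nondecreasing in $k$. If $V$ is not correct, it is positive for large $k$, because $w>0$ almost surely.

Call a batch *regular* if its candidates of length at most $b_0$ satisfy two conditions: one of them is correct, and each incorrect one has $\Delta_k\ge1/k$. Since the generator is eventually correct, we can choose $b_0$ so that the first condition has probability at least $0.95$. There are finitely many such candidates, so we can then choose $k$ so that a batch is regular with probability at least $0.9$. These choices do not depend on $n$.

We consider three events. In the second and third, all quantities are computed on $D^2$, which is independent of the candidates.

*Event $E_1$: at least $3B/4$ batches are regular.* By Hoeffding's inequality, it fails with probability at most $e^{-0.045B}$.

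*Event $E_2$: every labeling $v$ allowed by any candidate satisfies $\sum_{i\in J_v}(\xi_i-w_i)\ge-m/b$.* By admissibility and Sauer's lemma, each candidate allows at most $(m+1)^b$ labelings. Conditionally on the inputs, Hoeffding's inequality bounds the probability of failure by

$$B\,2^{b+1}(m+1)^be^{-m/(2b^2)}.$$

*Event $E_3$: in every regular batch, each incorrect candidate of length at most $b_0$ has $W_m(V)>2m/b$.* Cut $D^2$ into blocks of $k$ points. By (2.1), $W_m(V)$ dominates a sum of $\lfloor m/k\rfloor$ independent variables with values in $[0,1]$ and mean at least $1/k$. For large $n$, the probability of failure is at most

$$B\,2^{b_0+1}\exp\big(-\lfloor m/k\rfloor/(2k^2)\big).$$

By (4.2), all three failure probabilities are $o(e^{-\beta_n})$. Assume that the three events hold, and let $\ell^*$ be the number of errors of $f^*$ on $D^2$. On $E_2$, every candidate satisfies

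$$\ell(V)\ge\ell^*+W_m(V)-m/b.$$

Every correct candidate satisfies $\ell(V)\le\ell^*$ almost surely. In a regular batch, the minimum of $\ell$ thus lies in $[\ell^*-m/b,\ell^*]$, and a correct candidate of length at most $b_0$ is retained in step 2. Consequently $V_j$ has length at most $b_0$ and $\ell(V_j)\le\ell^*+m/b$. By $E_3$, it is correct.

Let $\mathcal R$ be the set of regular batches. If $\tilde f(x)\ne f^*(x)$, then $\sum_jF_{V_j}(x)f^*(x)\le0$, and so

$$\sum_{j\in\mathcal R}\big(1-F_{V_j}(x)f^*(x)\big)\ge|\mathcal R|-(B-|\mathcal R|)\ge B/2.$$

By (1.1),

$$R(\tilde f)-R^*\le\frac2B\sum_{j\in\mathcal R}\big(A(F_{V_j})-A^*\big).$$

The three events, the set $\mathcal R$ and the models $V_j$ depend only on $D^1$ and $D^2$. Taking the expectation over $D^3$ completes the proof. □

PROOF OF PROPOSITION 3.1. Consider the following game. In round $t$, the first player chooses $S\in\mathcal S_t$ and a tuple $x$ of the same length, and the second player chooses $y\in S$. The second player wins if, after finitely many rounds, no $f\in\mathcal F$ realizes all the chosen labelings. A winning strategy for the first player would give an $\mathcal S$-tree, so there is none.

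We use the measurable Gale–Stewart theorem ([3], Theorem B.1). Suppose that the first player moves in Polish spaces and the second in countable sets. Suppose that the winning set of the second player is coanalytic, and that each of his wins is decided after finitely many rounds. Then either the first player has a winning strategy, or the second has a universally measurable one.

Here the first player moves in a countable disjoint union of Polish spaces. The second player's move can be coded by an integer, read modulo $|S|$. The complement of his winning set is a countable intersection of projections of Borel sets along $\Omega$, and is therefore analytic. So the theorem applies.

At a position $P$ reached after $t-1$ rounds, let $y_P(S,x)\in S$ be the reply prescribed by the winning strategy. Let $V_P(x)$ be the set of $v$ such that

$$v\circ\sigma\ne y_P(S,x\circ\sigma)$$

for all $S\in\mathcal S_t$ and all injections $\sigma$ from the coordinates of $S$ to those of $x$. Then $V_P$ is a model, and it omits every $S\in\mathcal S_t$.

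Given $z$, cut it into consecutive blocks of lengths $1,2,3,\dots$ and start from the empty position. Read the complete blocks in order. If a block $(x,y)$ has $y\notin V_P(x)$, take the first pair $(S,\sigma)$ that witnesses this, and append the round $(S,x\circ\sigma,y\circ\sigma)$ to $P$. This round follows the strategy. Let $V^z=V_P$ at the end. At most $|z|$ rounds have been played, which proves (a).

For (b), choose $f_k\in\mathcal F$ with $\sum_k(R(f_k)-R^*)<\infty$. By (1.1) and $w>0$, almost every $x$ satisfies $f_k(x)=f^*(x)$ for all large $k$. Hence, almost surely, every $z_b$ is realized by a rule in $\mathcal F$. Since the strategy is winning, the position changes only finitely often along $(z_b)$.

Fix $j$ and condition on the first $j$ blocks. Suppose that the current model is not correct. By (2.1), all sufficiently long later blocks violate it independently, with probabilities bounded away from zero. The position then changes again almost surely. This holds for every $j$, so the final model is almost surely correct. □

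PROOF OF THEOREM 3.2. Consistency follows from Theorem 2.4. If $\inf_{f\in\mathcal F}R(f)>R^*$, then $\mathcal E_n(\pi)<0$ for large $n$ and there is nothing more to prove.

Otherwise, both noise assumptions give $w>0$ almost surely. Each generator from Proposition 3.1 is eventually correct, and so is their intersection. Thus (2.3) holds, and it remains to bound the hinge risk for a correct model $V^z$ with $|z|\le b_0$.

By (S1) and Lemma 2.1, this model has entropy bound $(4b_0,b_0)$. Corollary 2.3 gives the finiteness statements in (i) and (ii). If there is no star tree, (S3) shows that the model omits all stars of length $b_0+2$. It then has an entropy bound $(a,0)$ with $a$ depending only on $b_0$, which gives the finiteness statement in (iii).

If there is no Littlestone tree, then $d=0$, and by (S2) each $V^z(x)$ has at most one element. Since the model is correct, $F_{V^z}(X)=f^*(X)$ almost surely. This proves (iv).

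For the constants, we use the following entropy bounds.

- If $1\le d<\infty$, (S2) gives $(4d,d)$. Since $\psi(4d/m)\le C\psi(d/n)$, this proves (i).
- If $0<\lambda<\infty$, (S4) gives $(2\lambda,0)$, where $2\lambda\geq 2\log 2>1$. This proves (iii). If $\lambda=0$, there is no Littlestone tree and (iv) applies.
- If $0<\theta<\infty$, (S5) gives $(a,2\theta)$ with $a=\max\{1,2\theta,\log(b_0+1)\}$. This proves (ii). If $\theta=0$, there is no star tree and (iii) applies. □

The lower bounds, except (iv), come from one construction. Take a tree of simplices, depths $1=t_0<t_1<\cdots$, noise levels $u_k\in(0,1/2]$ and masses $p_k>0$ with $\sum_{k\ge0}p_k=1$. For a node of depth $t_k$, $k\ge1$, whose simplex has length $N$, smallest distance $r$ and $M$ elements, put

$$\nu=\frac{N\log M}{320\,p_k\,r\,u_k^2}.$$

We require, for all $k\ge1$ and all nodes of depth $t_k$,

$$(4.3)\qquad p_1\le1/4,\qquad p_{k+1}\le p_k/2,\qquad p_{k+1}\le1/(4\nu).$$

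There are finitely many nodes at each depth. So (4.3) can always be met by choosing $p_{k+1}$ small after $p_k$, $u_k$ and $t_k$ have been fixed. We then set $p_0=1-\sum_{k\ge1}p_k$.

An infinite branch defines a distribution $\pi$ as follows. Let $x^k$ be the tuple at depth $t_k$ on the branch, and let $y^k$ be the labeling chosen there. Draw a level $k$ with probability $p_k$, then a coordinate $i$ uniformly. Set $X=x_i^k$, and draw $Y$ with mean $u_ky_i^k$. Write $N_k,r_k,M_k,\nu_k$ for the parameters of the node at depth $t_k$, and put $n_k=\lfloor\nu_k\rfloor$. Since $N_k\geq r_k$ and $p_k\to0$, we have $n_k\to\infty$.

LEMMA 4.2. *Every branch gives $\inf_{f\in\mathcal F}R(f)=R^*$. For every classifier there is a branch such that, for infinitely many $k$,*

$$\mathcal E_{n_k}(\pi)\ge\frac{\log M_k}{12800\,u_kn_k}.$$

PROOF. Finite paths are realized in $\mathcal F$, so a point that occurs several times on the branch always has the same label. Hence

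$$R(f)-R^*=\sum_{k\geq 0}\frac{p_ku_k}{N_k}\,\#\{i:f(x_i^k)\ne y_i^k\}.$$

Rules that realize longer and longer paths make this tend to zero. This proves the first claim.

Let $q_k$ be the probability that $\hat f_{n_k}$ disagrees with $y^k$ on at least $r_k/2$ coordinates of $x^k$. For large $k$,

$$(4.4)\qquad\mathcal E_{n_k}(\pi)\ge q_k\frac{p_ku_kr_k}{2N_k}=\frac{q_k\log M_k}{640\,u_k\nu_k}\ge\frac{q_k\log M_k}{1280\,u_kn_k}.$$

Draw the branch at random, choosing each child uniformly. Condition on the path down to the node of depth $t_k$. By (4.3), with probability at least $1/2$ none of the $n_k$ observations comes from a level deeper than $k$. Given this event, the observations together with their levels and coordinates are i.i.d. Their law depends only on $y^k$, and it gives mass at most $2p_k$ to level $k$.

The Kullback divergence between sign variables with means $u$ and $-u$ is at most $4u^2$ for $u\le1/2$. Two values of $y^k$ differ in at most $4r_k$ coordinates. The mutual information $I$ between $y^k$ and the sample therefore satisfies

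$$I\le n_k\cdot\frac{2p_k}{N_k}\cdot4r_k\cdot4u_k^2\le0.1\log M_k.$$

Let $\hat y$ be any estimator of $y^k$ with values in the simplex. The variational formula for the Kullback divergence, applied to the function $(\log M_k)\mathbb 1_{\hat y=y^k}$, gives

$$\mathbb P(\hat y=y^k)\log M_k\le I+\log(2-1/M_k)\le0.7\log M_k.$$

Take for $\hat y$ an element of the simplex nearest to the labeling of $x^k$ by $\hat f_{n_k}$. It equals $y^k$ whenever there are fewer than $r_k/2$ disagreements. Thus the mean of $q_k$ over the random branch is at least $0.15$.

Since $q_k\le1$, the reverse Fatou lemma gives a branch with $q_k\ge0.1$ for infinitely many $k$. We conclude by (4.4). □

PROOF OF THEOREM 3.3. For (iii), take a tree of simplices with $\log M\ge\lambda$, and apply Lemma 4.2 with $u_k=h$ and $t_k=k+1$.

For (ii), take a tree with $M\ge\max\{t,(N/r)^\theta\}$ at depth $t$, and let $u_k=h$. Once $p_k$ is fixed, choose $t_k$ so large that

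$$\log\log M+\log\frac1{p_kh^2}\le\frac{\log M}\theta\qquad\text{for all }M\ge t_k.$$

Then $\log n_k\le\log\nu_k\le(2/\theta)\log M_k$, and Lemma 4.2 gives the claim.

For (i) and (v), take a maximal subset of the $N$-cube with pairwise distances greater than $N/4$. It is a simplex with $N/r<4$. By Hoeffding's inequality a ball of radius $N/4$ contains at most $2^Ne^{-N/8}$ vectors, so $\log M\ge N/8$. We replace each cube of the tree by this simplex.

For (i), start from a tree of $d$-cubes. The points along any of its branches are distinct, because each tuple is shattered by rules that agree on all earlier tuples. Take $t_k=k+1$, $u_0=1/2$ and $p_k=\varphi(u_k)/2$ for $k\ge1$, with $u_k$ decreasing fast enough for (4.3).

For $t<1/2$, let $k$ be the first index with $u_k\le t$. Then $G(t)\le2p_k\le\varphi(t)$, so (MA)($\varphi$) holds. Moreover, the definition of $\nu_k$ gives $u_k^2\varphi(u_k)\le(\log M_k)/n_k$. By the definition and the monotonicity properties of $\psi$,

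$$\frac{\log M_k}{u_kn_k}\ge\psi\Big(\frac{\log M_k}{n_k}\Big)\ge\psi\Big(\frac d{8n_k}\Big)\ge\frac18\,\psi\Big(\frac d{n_k}\Big).$$

Lemma 4.2 now proves (i).

For (v), start from a VCL tree and take $u_k=1/2$. Then $(\log M_k)/(u_kn_k)\ge40p_k$ and $\nu_k\ge t_k/(640p_k)$. Once $p_k$ is fixed, choose $t_k$ so large that $\varepsilon_{n_k}\le p_k/k$ on every branch. Lemma 4.2 proves (v).

For (iv), we use an eluder sequence, as in [5, 7]. Suppose that infinitely many rules of $\mathcal F$ take the values $y_1,\dots,y_{k-1}$ at $x_1,\dots,x_{k-1}$. Choose a point $x_k$ where they disagree and a value $y_k$ taken there by infinitely many of them. Let $f_k$ be one of these rules with $f_k(x_k)\ne y_k$. This defines the three sequences by induction.

Give mass $2^{-i}$ to $x_i$. Let $\mathbb E[Y|X=x_i]$ be $y_i/2$ under $\pi_0$ and $f_k(x_i)/2$ under $\pi_k$. All these distributions satisfy (BN)($1/2$) and $\inf_{f\in\mathcal F}R(f)=R^*$. The Kullback divergence of $\pi_k$ from $\pi_0$ is at most $2^{1-k}$.

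If $\mathcal E_n(\pi_k)$ does not tend to zero for some $k\ge1$, then $\pi_k$ has the required property. Otherwise fix $k$. For large $n$, the event $\{\hat f_n(x_k)\ne y_k\}$ has probability at least $1/2$ under $\pi_k$. By the data processing inequality, its probability $q$ under $\pi_0$ satisfies

$$\tfrac12\log(1/q)\le n2^{1-k}+\log2.$$

Hence $\mathcal E_n(\pi_0)\ge2^{-k-3}\exp(-n2^{2-k})$ for large $n$. Since $k$ is arbitrary, $n^{-1}\log\mathcal E_n(\pi_0)\to0$. □
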